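\documentclass[aps,pre,onecolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Typicality of Thermal Relaxation at Every Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Random initial states of a thermalizing quantum system are known to have nearly equal distances from equilibrium and, at high temperature, nearly equal overlaps with the relaxation modes. We prove that on Euclidean lattices the evolved states themselves become nearly equal, at every nonzero temperature. The result covers Davies generators and the standard detailed-balance Gibbs samplers of arbitrary short-range Hamiltonians, commuting or not. After a time independent of the system size, a Haar-random state in dimension $d$ stays within trace distance $d^{-1/2+\epsilon}$ of the evolved maximally mixed state. No spectral gap or decay of correlations is assumed, so critical points and phases with exponentially slow mixing are included. It follows that all modes with decay rate below a constant times the volume concentrate at every temperature, and that the maximally mixed state determines the typical mixing time. Solvable examples show that the exponent, the waiting time, the restriction on the decay rate and the geometric hypothesis cannot be dispensed with.
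\end{abstract}
\maketitle

\textit{Introduction}---The mixing time of an open quantum system is usually defined by its slowest initial state. Typicality \cite{typ} suggests a different question: do most initial states relax in the same way, and if so, which single trajectory describes them?

Bao \cite{bao} studied this question through the overlaps of a random initial state with the eigenmodes of the Lindbladian. For detailed-balance dynamics of $N$ qubits with energy range $cN$, he proved that the overlaps of a Haar-random state concentrate when $\beta<(\log2)/c$. He also proposed, without proof, that the typical mixing time is then close to that of the maximally mixed state. Cheng and Bao \cite{chengbao} showed that the scalar distance to the steady state concentrates for every Lindbladian, and that the mixing time concentrates if the mean curve has a nonzero slope at the threshold. Their mean curve is not identified, and the maximally mixed trajectory enters only as a lower bound for it.

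Two other lines of work are close. Decoupling \cite{dupuis} bounds the distance between the outputs of a channel on random inputs by an entropy of the channel, which has been evaluated for independent noise on each site \cite{ibarrondo,liu}. Worst-case rapid mixing of Gibbs samplers is known at high temperature and in one dimension \cite{rfa-rapid,chending,ggw}. Neither line covers an interacting system at low temperature in two or more dimensions, where some information about the initial state can survive for an exponentially long time.

Here we remove the temperature restriction and prove typicality of the full many-body state. After a size-independent time, no measurement distinguishes a random trajectory from the average trajectory with more than exponentially small advantage. The reason is that thermal dynamics on a Euclidean lattice cannot keep an \emph{extensive} amount of information, however slowly it mixes, and erasing all but a small density of information suffices to hide a random state.

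\textit{Setup}---We place $N$ spins of dimension $q$ on a cube in $\mathbb Z^D$, with open or periodic boundaries, and write $d=q^N$. The Hamiltonian $H=\sum_I h_I$ satisfies, at every site $x$,
\begin{equation}\label{local}
\sum_{I\ni x}|I|\,\|h_I\|\le J,\qquad
\sum_{I\ni x,\ {\rm diam}\,I>r}\|h_I\|\le\zeta(r),
\end{equation}
where $\zeta(r)\to0$ as $r\to\infty$. Finite-range interactions qualify, as do two-body power laws with exponent larger than $D$. Translation invariance is not needed. The Gibbs state is $\sigma=e^{-\beta H}/\tr e^{-\beta H}$, with $0<\beta<\infty$. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert--Schmidt (HS) norms.

Every site couples to the bath through the same finite list of Hermitian single-site operators $A$, with $\|A\|\le1$, that generate all $q\times q$ matrices. Decompose $A=\sum_\nu A_\nu$ into Bohr frequencies, $[H,A_\nu]=\nu A_\nu$. The thermal generator is
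\begin{align}
\cL_0(\rho)&=\sum_A\sum_{\nu,\nu'}c_{\nu\nu'}e^{-\beta(\nu+\nu')/4}A_\nu\rho A_{\nu'}^\dagger-M\rho-\rho M^\dagger,\label{gen}\\
M&=\sum_A\sum_{\nu,\nu'}\frac{c_{\nu\nu'}e^{-\beta(\nu+\nu')/4}}{1+e^{\beta(\nu-\nu')/2}}\,A_{\nu'}^\dagger A_\nu ,\nonumber
\end{align}
where $c$ is positive semidefinite and $c_{\nu\nu'}=c_{-\nu',-\nu}$. This is the usual form of a Lindbladian with Kubo--Martin--Schwinger (KMS) detailed balance \cite{ckg,dll}. We require that the bath does not switch off at any frequency. Precisely, for some $\kappa,b>0$ and $w(\nu)=e^{-b\nu^2}$, one of the following holds:
\begin{itemize}
\item[(K)] the kernel $c_{\nu\nu'}-\kappa w(\nu)w(\nu')$ is positive semidefinite;
\item[(D)] $c_{\nu\nu'}=c(\nu)\delta_{\nu\nu'}$ with $c(\nu)\ge\kappa w(\nu)^2$.
\end{itemize}
Case (K) contains the sampler of Ref.~\cite{ckg} with Gaussian or Metropolis weight, and that of Ref.~\cite{dll} with a Gaussian filter (Sec.~S1). Case (D) contains the Davies generator \cite{davies} with Metropolis or Glauber rates, even when it is nonlocal.

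The full generator is $\cL=\cL_0+\cL'$, where $\cL'$ is any Lindbladian with $\cL'(\sigma)=0$. Thus $\cL'$ may contain $-i[H,\cdot]$, a Lamb shift, or terms that break detailed balance. We set $\Phi_t=e^{t\cL}$. Below, ``constant'' means depending only on $D,q,\beta,J,\zeta,\kappa,b$, the list of couplings, and any stated accuracy.

Let $\rho_0$ be a random initial state with mean $\bar\rho=\langle\rho_0\rangle$. We say that its ensemble has \emph{variance scale} $v$ if there is a state $\omega$ such that
\begin{equation}\label{ens}
\Var[\tr(X^\dagger\rho_0)]\le v\,\|\omega^{1/4}X\omega^{1/4}\|_2^2\qquad\text{for all }X .
\end{equation}
Three examples are verified in Sec.~S6:
\begin{itemize}
\item[(i)] A state in a subspace of dimension $d_K$, rotated by a unitary 2-design on that subspace, has $v=1/(d_K+1)$. Haar-random states are the case $d_K=d$, $\bar\rho=\mathbb I/d$.
\item[(ii)] The HS ensemble of mixed states has $v=1/(d^2+1)$.
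\item[(iii)] States $\sum_j\sqrt{p_j}\,e^{i\theta_j}|j\rangle$ with independent uniform phases have $v=\max_jp_j$.
\end{itemize}

\textit{Typicality of the evolved state}---Write $\rho(t)=\Phi_t(\rho_0)$ and $\bar\rho(t)=\Phi_t(\bar\rho)$, and let $\|Z\|_\sigma=\|\sigma^{-1/4}Z\sigma^{-1/4}\|_2$. H\"older's inequality gives $\|Z\|_1\le\|Z\|_\sigma$. Our main result is the following.

\medskip\noindent\textbf{Theorem.} \emph{For every $\beta\in(0,\infty)$ and every $\eta>0$ there is a constant $t_\eta>0$ such that, for every $N$ and every ensemble of variance scale $v$,}
\begin{equation}\label{main}
\Big\langle\sup_{t\ge t_\eta}\|\rho(t)-\bar\rho(t)\|_1^2\Big\rangle
\le\big\langle\|\rho(t_\eta)-\bar\rho(t_\eta)\|_\sigma^2\big\rangle\le v\,e^{\eta N}.
\end{equation}

\medskip
For Haar-random states, the root-mean-square distance from $\Phi_t(\mathbb I/d)$ is therefore at most $d^{-1/2}e^{\eta N/2}$, uniformly over all later times. The distance is also exponentially small for a random state in \emph{any} subspace of dimension $e^{sN}$, such as an energy shell of positive entropy density: take $\eta<s$.

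The proof, given in the Supplemental Material, has three steps. First, a state that dissipates little near a block of spins nearly minimizes the free energy among all its modifications on that block (Secs.~S2 and S3). Second, boundaries between large blocks cost little energy per site. This gives a logarithmic Sobolev inequality with an additive defect $\eta N$, valid with an arbitrary reference system (Sec.~S4). Third, this inequality forces a R\'enyi-2 measure of the information kept by $\Phi_t$ below $\eta N$ in constant time (Sec.~S5). That quantity controls the middle term of Eq.~\eqref{main}.

Each step has precedents. Holley \cite{holley} used the free energy density to study classical spin dynamics. The exact KMS condition implies local thermodynamic stability \cite{sewell}, and approximate detailed balance yields Markov properties and area laws for metastable states \cite{chenrouze,bcv}. The third step adapts Nash's method \cite{nash,chending} to a completely bounded norm \cite{cb}, and it ends with the second-moment estimate used in decoupling \cite{dupuis}.

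\textit{Slow modes concentrate at every temperature}---Suppose that $\cL$ is normal for the inner product of $\|\cdot\|_\sigma$. This holds for $\cL=\cL_0$, and for $\cL=\cL_0-i[H,\cdot]$ in case (D), which are the two detailed-balance classes of Ref.~\cite{bao}. As in that work, choose orthogonal right eigenmatrices $R_k$ with eigenvalues $\lambda_k$ and $\|R_k\|_1=1$. Let $L_k$ be the dual left eigenmatrices and $a_k=\tr(L_k^\dagger\rho_0)$.

\medskip\noindent\textbf{Corollary 1.} \emph{For every $\beta$ and $\eta>0$ there is a constant $c_\eta>0$ such that}
\begin{equation}\label{modes}
\sum_{k:\ |{\rm Re}\,\lambda_k|\le c_\eta N}\Var(a_k)\le v\,e^{\eta N}.
\end{equation}

\medskip
In particular, every mode with decay rate $o(N)$ has variance at most $d^{-1+o(1)}$ for Haar-random states and $d^{-2+o(1)}$ for the HS ensemble. The Haar bound of Ref.~\cite{bao} is $e^{\beta cN}/d$ for each mode separately. For these modes, Eq.~\eqref{modes} removes the factor $e^{\beta cN}$, and it bounds the sum of their variances. Example 1 shows that the fastest modes must be excluded at low temperature.

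\textit{The average state sets the typical mixing time}---Let $t_{\rm mix}(\rho,\epsilon)$ be the first time at which $\|\Phi_t(\rho)-\sigma\|_1\le\epsilon$. Define $T_\epsilon(\rho)=\max\{t_\eta,t_{\rm mix}(\rho,\epsilon)\}$, which differs from it by at most a constant.

\medskip\noindent\textbf{Corollary 2.} \emph{Let $0<p<1$ and $\delta=(ve^{\eta N}/p)^{1/2}$. With probability at least $1-p$, for all $\epsilon,\epsilon_0>\delta$ with $\epsilon_0\le2$,}
\begin{gather}
T_{\epsilon+\delta}(\bar\rho)\le T_\epsilon(\rho_0)\le T_{\epsilon-\delta}(\bar\rho),\label{mix}\\
\int_{\epsilon_0}^2\Big|\log\frac{T_\epsilon(\rho_0)}{T_\epsilon(\bar\rho)}\Big|\,d\epsilon\le2\delta\log\frac{T_{\epsilon_0-\delta}(\bar\rho)}{t_\eta}.\label{mixint}
\end{gather}

\medskip
For Haar-random states, $p$ and $\delta$ can both be exponentially small. Equation \eqref{mix} then proves the proposal of Ref.~\cite{bao} in a high-probability form, at every temperature. Equation \eqref{mixint} needs no slope condition. Even if mixing takes time $e^{{\rm poly}(N)}$, the two times agree to exponentially small relative error outside an exponentially small set of thresholds. The theorem also identifies the mean curve of Ref.~\cite{chengbao}: for $t\ge t_\eta$ it exceeds $\|\Phi_t(\mathbb I/d)-\sigma\|_1$ by at most $d^{-1/2}e^{\eta N/2}$.

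As a further application, take the random-phase states (iii) with $|j\rangle$ the energy eigenstates and $p_j$ the Gibbs weights. Then $\bar\rho=\sigma$, and $v$ is exponentially small (End Matter). These pure states start at nearly maximal trace distance from $\sigma$, yet they come exponentially close to it in constant time. This includes the two-dimensional Ising model at low temperature, whose worst-case mixing time is $e^{\Omega(\sqrt N)}$ \cite{thomas}.

\textit{Example 1: Independent qutrits}---Let each site have energies $0,E,2E$ and couplings $|0\rangle\langle1|+{\rm h.c.}$ and $|1\rangle\langle2|+{\rm h.c.}$ Use the Davies generator with Metropolis rates. Three facts are derived in the End Matter.

First, at every fixed $t$ the Haar average of $\|\rho(t)-\bar\rho(t)\|_1^2$ is at least a constant times $1/d$. The exponent in Eq.~\eqref{main} is therefore optimal. Second, every pure state remains at distance at least $1$ from $\Phi_t(\mathbb I/d)$ up to a constant time, so $t_\eta$ cannot shrink with $N$. Third, if $e^{\beta E}>9$, a mode with decay rate of order $N$ has exponentially \emph{growing} variance. Hence the concentration of all modes, proved in Ref.~\cite{bao} at high temperature, is false at low temperature, and a cutoff as in Eq.~\eqref{modes} is necessary.

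\textit{Example 2: Expander codes}---The theorem fails on general bounded-degree graphs. Let $H$ count the violated checks of a constant-rate expander code \cite{ss}, and draw $\rho_0$ from the Haar measure on the span of the codewords. Then $v\le2^{-N/2}$. At a low fixed temperature, however, $\langle\|\rho(t)-\bar\rho(t)\|_1\rangle\ge2/e-o(1)$ for an exponentially long time (End Matter). Such a system stores an extensive amount of information, which is the behavior that Euclidean geometry excludes.

\textit{Conclusion and Outlook}---On Euclidean lattices, thermal relaxation from a random state follows one deterministic trajectory after a constant time, at every nonzero temperature. Up to the errors in Corollary 2, proving typical rapid mixing therefore reduces to analyzing one initial state.

Two limitations remain. Our argument shows that $t_\eta$ is independent of $N$ but gives no explicit value, and $t_\eta$ may be very large at low temperature. The argument also uses a Gibbs steady state, so it does not cover driven models such as the dissipative Ising chain simulated in Ref.~\cite{bao}. It would be useful to find the optimal dependence of $t_\eta$ on $\beta$ and $\eta$, and to decide which nonequilibrium steady states admit the same conclusion.

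\section*{End Matter}

\textit{Details of Example 1}---The channel is a product, $\Phi_t=\phi_t^{\otimes N}$. On each site the populations jump down at rate $1$ and up at rate $z^2$, where $z=e^{-\beta E/2}$. Substitution shows that
\[
\lambda=-(1-z+z^2),\qquad R=\tfrac12\,{\rm diag}(-1,\,1-z,\,z),\qquad
L=\frac{{\rm diag}(-z^2,\,1-z,\,1/z)}{1-z+z^2}
\]
form a single-site mode with $\|R\|_1=\tr(LR)=1$.

Testing $\rho(t)-\bar\rho(t)$ against $L$ on one site gives
\[
\big\langle\|\rho(t)-\bar\rho(t)\|_1^2\big\rangle\ge\frac{e^{2\lambda t}}{\|L\|^2}\,\frac{\tr(L^2)/3-(\tr L/3)^2}{d+1},
\]
which is the first claim.

For the second claim, let $s(t)$ be the largest entropy that $\phi_t$ can deposit in its Stinespring environment. It tends to $0$ as $t\to0$. For a pure input, the output and the total environment have equal entropy, so subadditivity gives $S(\rho(t))\le Ns(t)$. On the other hand, $S(\Phi_t(\mathbb I/d))/N=S(\phi_t(\mathbb I/3))\to\log3$. The continuity bound $|S(\rho)-S(\rho')|\le\frac12\|\rho-\rho'\|_1\log d+\log2$ now gives distance at least $1$ for all $t$ below a constant and all large $N$.

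For the third claim, the mode $L^{\otimes N}$ has eigenvalue $N\lambda$ and Haar variance
\[
\frac{\|L\|_2^{2N}-[(\tr L)^2/3]^N}{d(d+1)} .
\]
Since $(\tr L)^2/3<\|L\|_2^2$ and $\|L\|_2^2>z^{-2}$, this is at least a constant times $(e^{\beta E}/9)^N$.

\textit{Details of Example 2}---There are codes on $N$ bits with at most $N/2$ checks, bounded degrees, and constants $a_0,\mu>0$ such that every word of weight $m\le\mu N$ violates at least $a_0m$ checks \cite{ss}. They have $d_K\ge2^{N/2}$ codewords. Take the Pauli $x$ and $z$ operators as couplings, with Metropolis rates. The populations in the computational basis then follow the classical Metropolis chain.

We use the standard bottleneck estimate for such codes \cite{ms}. Put $m=\lfloor\mu N/3\rfloor$. The open Hamming balls of radius $m$ around the codewords are disjoint. Starting from a codeword, the probability of a word $y$ never exceeds $e^{-\beta H(y)}$, because this function is stationary and dominates the initial distribution. By detailed balance, the flux into $y$ is at most $Ne^{-\beta H(y)}$. The chain therefore leaves its ball before time $t$ with probability at most $\epsilon_t=tN2^Ne^{-\beta a_0m}$.

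For $\rho_0=|\psi\rangle\langle\psi|$, measuring which ball is occupied gives
\[
\|\rho(t)-\bar\rho(t)\|_1\ge\sum_{y\in{\rm code}}\big||\psi_y|^2-1/d_K\big|-4\epsilon_t .
\]
The Haar mean of the sum is $2(1-1/d_K)^{d_K}\to2/e$. If $\beta a_0\mu>3\log2$, then $\epsilon_t$ is exponentially small for an exponentially long time.

\textit{The largest Gibbs weight}---Let $E_0$ be the ground energy. The Gibbs variational principle gives $-\log\|\sigma\|\ge S(\rho)-\beta(\tr\rho H-E_0)$ for every $\rho$. Take a ground state and depolarize each site independently with probability $p$. By Eq.~\eqref{local}, the energy rises by at most $2pJN$. The minimum output entropy of the depolarizing channel is additive \cite{king}, so $S(\rho)\ge Nh_2(p(1-1/q))$, with $h_2$ the binary entropy. Since $h_2(p)/p\to\infty$ as $p\to0$, a small constant $p$ gives $\|\sigma\|\le e^{-sN}$ with $s>0$.

\section*{Supplemental Material}
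\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

We absorb $\beta$ into $H$, so that $\beta=1$; this rescales $J$, $\zeta$ and $b$. Operators may act on the spins together with a finite-dimensional reference system $R$, on which $H$ and $\cL$ act trivially. No constant depends on $R$. We use the notation
\[
(Y,Z)=\tr Y^\dagger Z,\qquad \alpha_t(V)=e^{-iHt}Ve^{iHt}=\sum_\nu e^{-i\nu t}V_\nu,
\]
and $p_\theta$ denotes the centered normal density with standard deviation $\theta$. For $V$ supported on $n$ sites, Eq.~\eqref{local} gives
\begin{equation}\label{comm}
\|[H,V]\|\le2nJ\|V\|,\qquad\|[H,[H,V]]\|\le8n^2J^2\|V\| .
\end{equation}

\subsection*{S1. The Dirichlet form}

Define
\[
\cK(Y)=-\sigma^{-1/4}\cL(\sigma^{1/4}Y\sigma^{1/4})\sigma^{-1/4},\qquad\cE(Y)={\rm Re}\,(Y,\cK Y),
\]
and define $\cK_0,\cE_0$ in the same way from $\cL_0$. Every channel that fixes $\sigma$ contracts $\|\cdot\|_\sigma$ \cite{chi}. Applying this to $e^{t\cL'}$ shows that $\cE\ge\cE_0$. The inequality persists with a reference system, since tensoring with the identity preserves positivity of a quadratic form.

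The following representation is known \cite{rfa,chenrouze}; we include its short derivation. From $\sigma^{-1/4}A_\nu\sigma^{1/4}=e^{\nu/4}A_\nu$ we obtain
\[
\cK_0Y=\tilde MY+Y\tilde M-\sum_{A,\nu,\nu'}c_{\nu\nu'}A_\nu YA_{\nu'}^\dagger,\qquad
\tilde M=\sum_{A,\nu,\nu'}\frac{c_{\nu\nu'}e^{-(\nu+\nu')/4}}{2\cosh\frac{\nu-\nu'}4}A_{\nu'}^\dagger A_\nu .
\]
With $\partial^A_\nu Y=e^{-\nu/4}A_\nu Y-e^{\nu/4}YA_\nu$, this gives
\begin{equation}\label{dir}
\cE_0(Y)=\sum_{A,\nu,\nu'}\frac{c_{\nu\nu'}}{2\cosh\frac{\nu-\nu'}4}\,(\partial^A_{\nu'}Y,\partial^A_\nu Y).
\end{equation}
To check it, expand the inner product into four terms. In the two terms that contain $YA_\nu$, substitute $(\nu,\nu')\to(-\nu',-\nu)$. The two direct terms give $\tilde MY+Y\tilde M$, and the coefficients of the two cross terms add up to cancel the denominator.

Now $1/[2\cosh(\nu/4)]=\int g(\tau)e^{i\nu\tau}d\tau$ with $g(\tau)=1/\cosh(2\pi\tau)$. Introduce the local forms
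\begin{equation}
\cE_A(Y)=\int g(\tau)\|\xi_A(\tau)\|_2^2\,d\tau,\qquad\xi_A(\tau)=\sum_\nu w(\nu)e^{i\nu\tau}\partial_\nu^AY .
\end{equation}
For a set $B$ of sites, let $\cE_B$ be the sum of $\cE_A$ over the couplings in $B$. Equation \eqref{dir} implies
\begin{align}
\text{(K):}\quad&\cE(Y)\ge\kappa\sum_A\cE_A(Y),\label{K}\\
\text{(D):}\quad&\cE(Y)\ge\kappa\lim_{T\to\infty}\frac1T\int_0^T\sum_A\cE_A(\alpha_t(Y))\,dt .\label{Dav}
\end{align}
For Eq.~\eqref{Dav}, use $\partial^A_\nu\alpha_t(Y)=e^{i\nu t}\alpha_t(\partial^A_\nu Y)$. The time average removes the terms with $\nu\ne\nu'$.

Finally, we verify (K) for the sampler of Ref.~\cite{ckg}. Its kernel is $c_{\nu\nu'}\propto e^{(\nu+\nu')/4}\int\gamma(x)f(x-\nu)f(x-\nu')\,dx$, where $f(x)=e^{-x^2/4}$ and $\gamma(x)=e^{-(x+1)^2/2}$ or $e^{-\max(x+1/2,0)}$. Completing the square gives
\[
c_{\nu\nu'}\propto\int h(x)f(x-\nu)f(x-\nu')\,dx,\qquad h(x)=e^{-x^2/2}\ \text{ or }\ e^{-|x|/2}.
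\]
Both choices of $h$ dominate a multiple of $p_1$. Jensen's inequality then gives (K) with the Gaussian $w\propto p_1*f$. For Ref.~\cite{dll} with a Gaussian filter, $c_{\nu\nu'}=w(\nu)w(\nu')$ directly.

\subsection*{S2. Small dissipation fixes the local modular flow}

For a full-rank state $\rho$, put $Y=\sqrt\rho$, $\Delta(Z)=\rho Z\rho^{-1}$ and $\alpha^\rho_t(V)=\rho^{it}V\rho^{-it}$. The map $\Delta$ is positive for the HS inner product, and
\[
\Delta^{1/2}(VY)=YV,\qquad\Delta^{it}(VY)=\alpha^\rho_t(V)Y .
\]
We compare the two flows through $e(V,t)=\|[\alpha_t^\rho(V)-\alpha_t(V)]Y\|_2$.

\medskip\noindent\textbf{Lemma 1.} \emph{Fix $n$. Consider any sequence of systems obeying Eq.~\eqref{local}, sets $B$ of $n$ sites, and full-rank states $\rho$, along which $\cE_B(Y)\to0$. Then $e(V,t)\to0$ for every fixed $t$ and every bounded sequence of operators $V$ supported on $B$.}

\medskip\noindent\textit{Proof.} We treat single couplings first and then their products.

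\emph{Step 1: $e(A,t)\to0$ for each coupling $A$ in $B$.} Fix a smooth, compactly supported function $\chi$ with $\chi(0)=1$, and put $A^\Omega=\sum_\nu\chi(\nu/\Omega)A_\nu$. This operator is the integral of $\alpha_{\tau/\Omega}(A)$ against the Fourier transform of $\chi$. Since $\|\alpha_\tau(A)-A\|\le2J|\tau|$, we have $\|A-A^\Omega\|\le C/\Omega$.

We have $\partial^A_\nu Y=e^{-\nu/4}(1-e^{\nu/2}\Delta^{1/2})(A_\nu Y)$. Therefore
\begin{equation}\label{div}
[\alpha^\rho_t(A^\Omega)-\alpha_t(A^\Omega)]Y=\sum_\nu m(\log\Delta,\nu)\,w(\nu)\,\partial_\nu^AY,
\end{equation}
where
\[
m(u,\nu)=\frac{\chi(\nu/\Omega)\,e^{\nu/4-it\nu}}{w(\nu)}\,k(u+\nu),\qquad k(x)=\frac{e^{itx}-1}{1-e^{x/2}} .
\]
The function $k$ is smooth on the real line, including at $x=0$, and it is bounded together with its first two derivatives. Thus $m(u,\cdot)$ has fixed compact support and is bounded in $C^2$, uniformly in $u$. Two integrations by parts give
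\[
m(u,\nu)=\int\check m(u,\tau)e^{i\nu\tau}d\tau,\qquad\sup_u|\check m(u,\tau)|\le\frac{C_{t,\Omega}}{1+\tau^2}.
\]
The right side of Eq.~\eqref{div} equals $\int\check m(\log\Delta,\tau)\,\xi_A(\tau)\,d\tau$, so
\begin{equation}\label{eA}
e(A^\Omega,t)\le C_{t,\Omega}\int\frac{\|\xi_A(\tau)\|_2}{1+\tau^2}\,d\tau .
\end{equation}
The Gaussians $w(\nu)e^{\pm\nu/4}$ have integrable Fourier transforms and $\|Y\|_2=1$, so $\|\xi_A(\tau)\|_2\le C$. The region $|\tau|>T$ thus contributes $O(1/T)$ to the integral. By Cauchy--Schwarz, the region $|\tau|\le T$ contributes at most $[2T\cE_A(Y)/g(T)]^{1/2}$, which tends to $0$. Hence $e(A^\Omega,t)\to0$. Since $e(A,t)\le e(A^\Omega,t)+2C/\Omega$ for every $\Omega$, Step 1 follows.

\emph{Step 2: moving $A$ through $Y$.} For $\theta>0$, let $\tilde A=\int p_\theta(\tau)\alpha_\tau^\rho(A)\,d\tau$ and $U=Y^{-1}\tilde AY$. Shifting the contour gives $U=\int p_\theta(\tau-i/2)\alpha_\tau^\rho(A)\,d\tau$, so $\|U\|\le e^{1/(8\theta^2)}$. Moreover,
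\[
\|AY-YU\|_2=\|(A-\tilde A)Y\|_2\le\int p_\theta(\tau)\,[e(A,\tau)+2J|\tau|]\,d\tau .
\]
By Step 1 and dominated convergence, $\limsup\|AY-YU\|_2\le2J\theta$.

\emph{Step 3: products.} Suppose that $e(V,t)\to0$ and $\|V\|\le1$. Use the identities
\begin{align*}
\alpha_t^\rho(VA)-\alpha_t(VA)&=[\alpha^\rho_t(V)-\alpha_t(V)]\alpha^\rho_t(A)+\alpha_t(V)[\alpha_t^\rho(A)-\alpha_t(A)],\\
\alpha^\rho_t(A)Y&=Y\alpha_t^\rho(U)+\Delta^{it}(AY-YU).
\end{align*}
They give
\[
e(VA,t)\le\|U\|\,e(V,t)+2\|AY-YU\|_2+e(A,t).
\]
Thus $\limsup e(VA,t)\le4J\theta$ for every $\theta$, and $e(VA,t)\to0$. By induction the claim holds for every fixed product of couplings in $B$. After labeling the sites of $B$ by $1,\dots,n$, a fixed finite set of such products is a basis of the operators on $B$. A bounded $V$ has bounded coefficients in this basis, which completes the proof. \hfill$\square$

\subsection*{S3. Local stability of the free energy}

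Let $F(\rho)=\tr\rho H-S(\rho)$, where $S$ is the entropy of the spins and the reference together.

\medskip\noindent\textbf{Lemma 2.} \emph{For every $n$ and $\epsilon>0$ there is a constant $\delta>0$ with the following property. If $|B|\le n$, $\rho$ has full rank and $\cE_B(\sqrt\rho)\le\delta$, then every channel $\Psi$ acting on $B$ satisfies $F(\rho)-F(\Psi\rho)\le\epsilon$.}

\medskip\noindent\textit{Proof.} Otherwise there is a sequence of counterexamples with $\cE_B(Y)\to0$, and we may assume that $|B|$ is fixed. Let $V_1,\dots,V_r$ be Kraus operators of $\Psi$, with $r=q^{2n}$. Then $\|V_k\|\le1$ and $\sum_k\|V_kY\|_2^2=1$.

Fix $s\in(0,1)$. Put $\rho'=(1-s)\rho+s\Psi\rho$ and $\Delta'(Z)=\rho'Z\rho^{-1}$. Klein's inequality gives
\begin{equation}\label{klein}
S(\Psi\rho)-S(\rho)\le-\tr[(\Psi\rho)\log\rho']+\tr\rho\log\rho=\sum_k(V_kY,-\log\Delta'\,(V_kY)).
\end{equation}
Since $sV_k\rho V_k^\dagger\le\rho'$, we have $\|\rho'^{-1/2}V_kY\|^2\le1/s$. Hence
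\[
(V_kY,\Delta'^{-1}(V_kY))=\|\rho'^{-1/2}V_kY\,Y\|_2^2\le1/s .
\]
Also $\Delta'\ge(1-s)\Delta$. For $\lambda=s^2/r$, the bound $\log(1+x)\le x$ and operator monotonicity of the logarithm give
\begin{equation}\label{reg}
-\log\Delta'\le\lambda\Delta'^{-1}-\log(\Delta'+\lambda)\le\lambda\Delta'^{-1}-\log(1-s)-\log(\Delta+\lambda).
\end{equation}
For every $\theta>0$ and real $u$,
\[
-\log(e^u+\lambda)\le\min\{-u,\log(1/\lambda)\}\le\varphi(u):=-u\,e^{-\theta^2u^2/2}+(1-e^{-\theta^2u^2/2})\log(1/\lambda),
\]
because $\varphi(u)$ is a convex combination of the two entries of the minimum. Inserting these bounds in Eq.~\eqref{klein},
\begin{equation}\label{entbound}
S(\Psi\rho)-S(\rho)\le s-\log(1-s)+\sum_k(V_kY,\varphi(\log\Delta)(V_kY)).
\end{equation}

The function $\varphi$ is a constant plus the Fourier transform of an integrable function. For $V=V_k$, Lemma 1 and dominated convergence therefore give $\|\varphi(\log\Delta)(VY)-V^\varphi Y\|_2\to0$, where
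\[
V^\varphi=\sum_\nu\varphi(-\nu)V_\nu=\int p_\theta(t)\big\{\alpha_t([H,V])+\log(1/\lambda)\,[V-\alpha_t(V)]\big\}\,dt .
\]
By Eq.~\eqref{comm}, $\|V^\varphi-[H,V]\|\le C_{n,s}\theta$. Finally, $\sum_k(V_kY,[H,V_k]Y)=\tr[H(\Psi\rho-\rho)]$. Equation \eqref{entbound} becomes
\[
\limsup\,[F(\rho)-F(\Psi\rho)]\le s-\log(1-s)+rC_{n,s}\theta .
\]
Choosing first $s$ and then $\theta$ small makes the right side less than $\epsilon$, a contradiction. \hfill$\square$

\subsection*{S4. A logarithmic Sobolev inequality with a small extensive defect}

\noindent\textbf{Lemma 3.} \emph{For every $\eta>0$ there is a constant $C_\eta$ such that, for every reference $R$ and every joint state $\rho$,}
\begin{equation}\label{lsi}
S(\rho\,\|\,\sigma\otimes\rho_R)\le C_\eta\,\cE(\sqrt\rho)+\eta N .
\end{equation}

\noindent\textit{Proof.} The left side equals $F(\rho)+S(\rho_R)+\log\tr e^{-H}$. Both sides are thus continuous in $\rho$, and we may assume full rank.

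Divide the cube into boxes $B_j$ of side at most $\ell$, using as few cuts as possible, and put $n=\ell^D$. Let $H_j$ be the sum of the terms inside $B_j$. Let $W_j$ be the sum of $\|h_I\|$ over the terms that meet both $B_j$ and its complement, and let $W=\sum_jW_j$. At most a fraction $4Dr/\ell$ of the sites lie within distance $r$ of another box. Therefore
\[
W\le N\,[\,4DJr/\ell+\zeta(r)\,].
\]
Choose $r$ and then $\ell$ so that $W\le\eta N/8$.

Let $\sigma_j$ be the Gibbs state of $H_j$, and let $\Psi_j\rho=\sigma_j\otimes\tr_{B_j}\rho$. Define
\[
s_j=S(\rho\|\Psi_j\rho)=\tr\rho H_j+\log\tr_{B_j}e^{-H_j}-S(B_j|B_j^cR).
\]
The chain rule and strong subadditivity give $S(\text{spins}|R)\ge\sum_jS(B_j|B_j^cR)$. Removing the terms between boxes changes each of $\tr\rho H$ and $\log\tr e^{-H}$ by at most $W$. Hence
\begin{equation}\label{blocks}
S(\rho\|\sigma\otimes\rho_R)\le\sum_js_j+2W .
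\end{equation}

Since $\Psi_j$ leaves the state outside $B_j$ unchanged, $|F(\rho)-F(\Psi_j\rho)-s_j|\le2W_j$. Take $\delta$ from Lemma 2 with $\epsilon=\eta/2$. If $\cE_{B_j}(\sqrt\rho)\le\delta$, then $s_j\le\eta/2+2W_j$. In every case, $s_j\le K:=2n(J+\log q)$. Both cases are covered by
\[
s_j\le(K/\delta)\,\cE_{B_j}(\sqrt\rho)+\eta/2+2W_j .
\]
There are at most $N$ boxes, so Eq.~\eqref{blocks} gives
\begin{equation}\label{lsi0}
S(\rho\|\sigma\otimes\rho_R)\le\frac K\delta\sum_A\cE_A(\sqrt\rho)+\eta N .
\end{equation}
In case (K), apply Eq.~\eqref{K}. In case (D), the left side of Eq.~\eqref{lsi0} is invariant under $\rho\to\alpha_t(\rho)$, so we average over $t$ and apply Eq.~\eqref{Dav}. In both cases Eq.~\eqref{lsi} holds with $C_\eta=K/(\kappa\delta)$. \hfill$\square$

\subsection*{S5. Decay of the information kept by the channel}

With $E_{ij}=|i\rangle\langle j|$, define
\begin{equation}\label{Q}
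Q(t)=\max_\omega\sum_{i,j}\|\Phi_t(\omega^{1/4}E_{ij}\,\omega^{1/4})\|_\sigma^2 ,
\end{equation}
where the maximum is over all states of the spins.

\medskip\noindent\textbf{Lemma 4.} \emph{For all $\eta>0$ and $t\ge0$,}
\begin{equation}\label{Qbound}
\log Q(t)\le\eta N+2(J+\log q)\,N\,e^{-2t/C_\eta}.
\end{equation}

\noindent\textit{Proof.} Take $R$ of dimension $d$, and introduce the weighted Choi matrix
\[
\Xi_t=\sum_{i,j}\sigma^{-1/4}\Phi_t(E_{ij})\sigma^{-1/4}\otimes E_{ij}\ge0,\qquad\partial_t\Xi_t=-\cK\,\Xi_t .
\]
Moving $\omega^{1/4}$ to the reference by transposition gives
\[
Q(t)=\max_a\|a^{1/2}\Xi_ta^{1/2}\|_2^2=\max_a\tr(a\,\Xi_t\,a\,\Xi_t),
\]
where $a\ge0$ acts on $R$ and $\tr a^2=1$. Fix $t$ and a maximizer $a$. Put $Y=Q^{-1/2}a^{1/2}\Xi_ta^{1/2}$ and $\varrho=Y^2$. Then $\varrho$ is a state and $Y=\sqrt\varrho$.

We first compute its marginal. Let $P$ project onto the support of $a$, and let $\tr_S$ be the trace over the spins. Stationarity under Hermitian variations of $a$ within its support gives $P\tr_S(\Xi_ta\,\Xi_t)P=Qa$. Therefore
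\[
\varrho_R=Q^{-1}a^{1/2}\tr_S(\Xi_ta\,\Xi_t)\,a^{1/2}=a^2 .
\]
Next, since $\Phi_t$ preserves the trace,
\[
\tr\big[\sqrt\varrho\,\sqrt{\sigma\otimes\varrho_R}\,\big]=Q^{-1/2}\tr[(\sigma^{1/2}\otimes a^2)\,\Xi_t]=Q^{-1/2}.
\]
The standard inequality $S(\varrho\|\pi)\ge-2\log\tr\sqrt\varrho\sqrt\pi$ now gives
\begin{equation}\label{logQ}
S(\varrho\|\sigma\otimes\varrho_R)\ge\log Q(t).
\end{equation}

The function $Q$ is the maximum of a compact family of smooth functions of $t$, so it is locally Lipschitz. Wherever it is differentiable, its derivative equals the derivative taken with a maximizer held fixed. Since $\cK$ commutes with multiplication by operators on $R$, Lemma 3 and Eq.~\eqref{logQ} give, for almost every $t$,
\[
\frac d{dt}\log Q=-2\,\cE(\sqrt\varrho)\le-\frac2{C_\eta}(\log Q-\eta N).
\]
Initially,
\[
Q(0)=\max_\omega[\tr(\sigma^{-1/2}\omega^{1/2})]^2\le\tr\sigma^{-1}\le d^2e^{2JN}.
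\]
Gr\"onwall's inequality gives Eq.~\eqref{Qbound}. \hfill$\square$

\subsection*{S6. Proofs of the theorem and its corollaries}

\textit{Theorem}---Apply Lemma 4 with $\eta/2$, and set
\[
t_\eta=\max\Big\{1,\ \tfrac12C_{\eta/2}\log\frac{4(J+\log q)}\eta\Big\}.
\]
Then $Q(t_\eta)\le e^{\eta N}$.

Let $\{G_\mu\}$ be an HS-orthonormal basis of operators, and put $X_\mu=\Phi_t^\dagger(\sigma^{-1/4}G_\mu\sigma^{-1/4})$. Then $\|\Phi_tZ\|_\sigma^2=\sum_\mu|\tr X_\mu^\dagger Z|^2$. By Eq.~\eqref{ens},
\[
\big\langle\|\rho(t)-\bar\rho(t)\|_\sigma^2\big\rangle=\sum_\mu\Var[\tr X_\mu^\dagger\rho_0]\le v\sum_\mu\|\omega^{1/4}X_\mu\omega^{1/4}\|_2^2\le vQ(t).
\]
The last step holds because a linear map and its adjoint have the same HS norm, and the map here is the one in Eq.~\eqref{Q}. This proves the second inequality of Eq.~\eqref{main}. The first follows because channels contract the trace norm and $\|\cdot\|_1\le\|\cdot\|_\sigma$. \hfill$\square$

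\textit{The three ensembles}---For (i), let $P$ project onto the subspace. The Haar second-moment formula \cite{bao} bounds the variance by $\|PXP\|_2^2/[d_K(d_K+1)]$, so we take $\omega=P/d_K$. For (ii), the variance is at most $\|X\|_2^2/[d(d^2+1)]$ \cite{bao}, so we take $\omega=\mathbb I/d$. For (iii), the variance is
\[
\sum_{i\ne j}p_ip_j|X_{ij}|^2\le\max_kp_k\sum_{i,j}\sqrt{p_ip_j}\,|X_{ij}|^2,
\]
so we take $\omega=\bar\rho$.

\textit{Corollary 1}---The $R_k$ are orthogonal and $\|R_k\|_\sigma\ge\|R_k\|_1=1$. Therefore
\[
\big\langle\|\rho(t)-\bar\rho(t)\|_\sigma^2\big\rangle=\sum_ke^{-2|{\rm Re}\lambda_k|t}\,\|R_k\|_\sigma^2\Var(a_k)\ge\sum_ke^{-2|{\rm Re}\lambda_k|t}\Var(a_k).
\]
At $t=t_{\eta/2}$ the left side is at most $ve^{\eta N/2}$. Choosing $c_\eta=\eta/(4t_{\eta/2})$ gives Eq.~\eqref{modes}. \hfill$\square$

\textit{Corollary 2}---By Markov's inequality, with probability at least $1-p$ we have $\|\rho(t)-\bar\rho(t)\|_1\le\delta$ for all $t\ge t_\eta$. The distances of the two states from $\sigma$ then differ by at most $\delta$ at these times. Both distances are nonincreasing, which gives Eq.~\eqref{mix}.

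The function $G(\epsilon)=\log[T_\epsilon(\bar\rho)/t_\eta]$ is nonnegative and nonincreasing. By Eq.~\eqref{mix}, the integrand in Eq.~\eqref{mixint} is at most $G(\epsilon-\delta)-G(\epsilon+\delta)$. Its integral is therefore at most
\[
\int_{\epsilon_0-\delta}^{\epsilon_0+\delta}G(\epsilon)\,d\epsilon\le2\delta\,G(\epsilon_0-\delta),
\]
which is Eq.~\eqref{mixint}. \hfill$\square$

\end{document}
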